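# A short proof that endoscopic transfer commutes with the depth-zero projector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waldspurger proved that, for large residual characteristic, the depth-zero projector of a $p$-adic group commutes with the stable projection and with endoscopic transfer. We give a short proof of the full statement. It rests on a criterion for depth zero that involves only elliptic elements and is proved by a positivity argument.

## 1. The theorem

Let $F$ be a finite extension of $\mathbb Q_p$, with normalized valuation $v$ and uniformizer $\varpi$. Let $G$ be a connected reductive $F$-group. We use the same letter for a group and its $F$-points. Consider the hypothesis

> $\mathrm{Hyp}(G)$: there is an $F$-embedding $G\subset GL_N$ with $p\ge (2+v(p))N$.

Let $R(G)$ be the complex vector space with basis the irreducible smooth representations of $G$. Let $P^0$ be the projection that fixes those of depth zero and kills the others. We say that $\pi\in R(G)$ has depth zero if $P^0\pi=\pi$. For $G$ quasi-split, let $P^{\rm st}$ be Arthur's projection onto the subspace $R(G)^{\rm st}$ of stable virtual characters.

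Let $(G',\mathcal G',s)$ be an elliptic endoscopic datum for $G$, with auxiliary data $(H,C,\hat\xi)$ as in [MW, I.2.1]. Thus $H$ is a central extension of $G'$ by an induced torus $C$, and $\hat\xi:\mathcal G'\to{}^LH$ determines a character $\lambda$ of $C$. As in [W, 7.1], the data are taken unitary and *tame*. Tame means that $H$ splits over an extension of degree prime to $p$, and that $\hat\xi(1,w)=(1,w)$ for $w$ in the wild inertia group $I_F^+$.

Fix a unitary transfer factor $\Delta$, without the term $\Delta_{IV}$. It defines the spectral transfer
$$\tau:R(H,\lambda)^{\rm st}\longrightarrow R(G),$$
where $R(H,\lambda)$ is spanned by the irreducible representations on which $C$ acts by $\lambda$.

**Theorem** (Waldspurger). *Assume $\mathrm{Hyp}(G)$.*

1. *If $G$ is quasi-split, then $P^0P^{\rm st}=P^{\rm st}P^0$.*
2. *If $\mathrm{Hyp}(H)$ also holds, then $P^0$ preserves $R(H,\lambda)^{\rm st}$, and $P^0\tau=\tau P^0$.*

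These are Théorèmes 1 and 2 of [W], the second being its main theorem (7.10). The hypothesis $(Hyp)_{endo}(G)$ assumed there includes $\mathrm{Hyp}(G)$ and $\mathrm{Hyp}(H)$.

### Previous work

The only earlier proof I know is Waldspurger's. He classifies all "quasi-characters of level 0" by cuspidal functions on twisted finite reductive spaces. Using the character formula of [W2], he deduces that a virtual character has depth zero exactly when it is such a quasi-character. He then shows that transfer preserves this property, and constructs depth-zero preimages under transfer.

Bezrukavnikov, Kazhdan and Varshavsky [BKV] proved that the depth projectors are stable distributions, and Bhattacharya and Li [BL] did so for certain finer projectors. Oi [Oi] treated depth preservation for classical groups. These results do not give the theorem.

### What is new

The proof is new in two places.

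* The classification of quasi-characters is replaced by the Proposition of §4, which has a short direct proof. One direction writes a character as a single orbital integral on a Lie algebra. The other shows that an integral of $|\Theta_\pi|^2$ vanishes.
* The Proposition applies equally to $\tau$ and to its adjoint, so no preimage has to be constructed.

The argument uses no quasi-characters, Fourier transforms, local character expansions, weighted orbital integrals or cuspidal functions on finite groups. It uses no result of [W] or [W2]. In particular, the auxiliary Théorème 3 of [W] is bypassed, not reproved. The deep inputs, listed in §2, are also inputs of [W], except that the Schneider–Stuhler formula replaces the stronger formula of [W2].

Three ideas are taken from [W]: detecting depth zero by scaling, the invariance of $\Delta$ under scaling, and the use of the elliptic inner product.

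## 2. Quoted results

From now on $\mathrm{Hyp}(G)$ holds. It passes to connected reductive subgroups.

Let $A$ be the maximal split central torus of $G$. A maximal torus $T$ is *elliptic* if $T/A$ is compact, and we then give $T/A$ volume $1$. Let $G_{\rm ell}$ be the set of regular elements of elliptic tori. Orbital integrals, on a group or a Lie algebra, are
$$O(\gamma,f)=\int_{G/T}f(g\gamma g^{-1})\,dg,$$
where $T$ is the connected centralizer of the regular semisimple element $\gamma$. We write $D$ for Weyl discriminants and $\mathcal B(G)$ for the reduced building. The notation $G_{x,0+}$, $\mathfrak g_{x,0}$, $\mathfrak g_{x,0+}$ is that of Moy and Prasad.

We use three basic facts due to Harish-Chandra (see [HC] and [MW, I.4.1]).

* Characters $\Theta_\pi$ are locally integrable, and locally constant on the regular set.
* Nilpotent orbital integrals satisfy $\mu_{\mathcal O}(f(t^2\,\cdot))=|t|^{-\dim\mathcal O}\mu_{\mathcal O}(f)$.
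* *Descent.* Let $f$ be locally constant on $G$ with compact support modulo $A$. Let $\epsilon$ be semisimple, with connected centralizer $J$. Then there is $f_\epsilon\in C_c^\infty(\mathfrak j)$ with $O(\epsilon\exp X,f)=O(X,f_\epsilon)$ for all regular $X\in\mathfrak j$ near $0$.

**(F1) The exponential** [DR, Appendix B]. The map $\exp$ is an equivariant homeomorphism from the topologically nilpotent set $\mathfrak g_{\rm tn}=\bigcup_x\mathfrak g_{x,0+}$ onto the topologically unipotent set $\bigcup_xG_{x,0+}$. For $X\in\mathfrak g_{\rm tn}$, the element $\exp X$ fixes $x\in\mathcal B(G)$ if and only if $X\in\mathfrak g_{x,0}$. In that case $\exp(X+\mathfrak g_{x,0+})=\exp(X)G_{x,0+}$.

A nonzero eigenvalue $z$ of $X\in\mathfrak g_{\rm tn}\subset\mathfrak{gl}_N$, or of $\operatorname{ad}X$, has $v(z)\ge1/N>v(p)/(p-1)$. Hence
$$(e^z-1)/z\in1+\mathfrak p,\tag{1}$$
where $\mathfrak p=\{z\in\bar F:v(z)>0\}$. In particular, $\exp$ has unit Jacobian.

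**(F2) Fixed points** [PY, Theorem 1.9], [P, §3]. Let $\epsilon\in G$ have finite order prime to $p$ modulo the centre. Suppose that its connected centralizer $J$ has maximal split central torus $A$. Then $\mathcal B(J)=\mathcal B(G)^\epsilon$. For $x$ in this set, $J_{x,0+}$ is the centralizer of $\epsilon$ in $G_{x,0+}$.

**(F3) Homogeneity on the Lie algebra** [D, Theorem 2.1.5, with $r=0$]. Let $J$ satisfy Hyp, and put $\mathcal D=\sum_xC_c(\mathfrak j/\mathfrak j_{x,0+})$. Let $\mu$ be an invariant distribution supported in $\mathfrak j_{\rm tn}$.

* (a) On $\mathcal D$, $\mu$ agrees with a linear combination of the $\mu_{\mathcal O}$.
* (b) If $\mu$ vanishes on $\sum_xC(\mathfrak j_{x,0}/\mathfrak j_{x,0+})$, it vanishes on $\mathcal D$.

This theorem is applied in [W, 5.4] to the same groups under the same hypothesis.

**(F4) The elliptic character formula** [SS, III.4], [MS, §4]. Let $(\pi,V)$ be irreducible of depth zero. For a facet $\mathcal F$ of $\mathcal B(G)$ with barycentre $x$, put
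$$t_{\mathcal F}(g)=(-1)^{\dim\mathcal F}\operatorname{sgn}_{\mathcal F}(g)\operatorname{tr}(g\mid V^{G_{x,0+}})$$
if $g\mathcal F=\mathcal F$, and $t_{\mathcal F}(g)=0$ otherwise. Here $\operatorname{sgn}_{\mathcal F}$ is the orientation character. Each $\gamma\in G_{\rm ell}$ stabilizes finitely many facets, and
$$\Theta_\pi(\gamma)=\sum_{\mathcal F}t_{\mathcal F}(\gamma).$$

In this generality the formula follows from [MS, Theorem 2.4] and the Hopf trace formula. These identify $\sum_{\mathcal F\subset\Sigma}t_{\mathcal F}(g)$ with the trace of $g$ on $\sum_{x\in\Sigma}V^{G_{x,0+}}$, for every finite convex $g$-stable subcomplex $\Sigma$. One averages over a small coset $\gamma K$ and takes $\Sigma$ large.

**(F5) Elliptic virtual characters** [A93, §§3, 5, 6]; see also [K]. Let $R_{\rm ell}(G)$ be the span of Arthur's elliptic tempered virtual characters. Declare its eigenspaces for distinct characters of $A$ to be orthogonal, and on each eigenspace put
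$$\langle\pi,\pi'\rangle=\sum_T|N_G(T)/T|^{-1}\int_{T/A}|D|\,\Theta_\pi\overline{\Theta_{\pi'}}.$$
The sum is over conjugacy classes of elliptic maximal tori.

* (a) This form is positive definite. There is an orthogonal basis each of whose members is a combination of constituents of one representation induced from a discrete series.
* (b) Each $\pi\in R_{\rm ell}(G)$ has a *pseudo-coefficient*. This is a locally constant $f$, compactly supported modulo $A$, such that $O(\gamma,f)=\overline{\Theta_\pi(\gamma)}$ on $G_{\rm ell}$ and $O(\gamma,f)=0$ at all other regular $\gamma$.
* (c) $R(G)$ is spanned by the normalized inductions $i_M^G(\sigma\omega)$, where $M$ is a Levi subgroup, $\sigma\in R_{\rm ell}(M)$, and $\omega$ is a positive real character of $M$.

Parabolic induction preserves depth [MP, Theorem 5.2]. So $P^0$ commutes with $\sigma\mapsto i_M^G(\sigma\omega)$. By (a), it also restricts to an *orthogonal* projection of $R_{\rm ell}(G)$.

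**(F6) The maps $P^{\rm st}$ and $\tau$** [A96, Proposition 3.5, §5, Theorems 6.1 and 6.2]; see also [MW, I.3–I.4]. These are the results by which the two maps are defined.

(a) The map $P^{\rm st}$ restricts to the orthogonal projection of $R_{\rm ell}(G)$ onto its stable part. The map $\tau$ restricts to $R_{\rm ell}(H,\lambda)^{\rm st}\to R_{\rm ell}(G)$, and this restriction has an adjoint $\tau^*$.

Put $\Phi_\pi=|D|^{1/2}\Theta_\pi$, and let $\nu(\gamma)$ be the number of conjugacy classes in the stable class of $\gamma$. For elliptic strongly regular $\gamma\in G$, and elliptic strongly $G$-regular $\delta\in H$,
$$\begin{aligned}
\Phi_{P^{\rm st}\pi}(\gamma)&=\nu(\gamma)^{-1}\sum_{\gamma'}\Phi_\pi(\gamma'),\\
\Phi_{\tau\sigma}(\gamma)&=\sum_{\delta}\Delta(\delta,\gamma)\,\Phi_\sigma(\delta),\\
\Phi_{\tau^*\pi}(\delta)&=\nu(\delta)^{-1}\sum_\gamma\overline{\Delta(\delta,\gamma)}\,\Phi_\pi(\gamma).
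\end{aligned}\tag{2}$$
The first sum is over the conjugacy classes in the stable class of $\gamma$. The second is over the stable classes of $G'$ related to $\gamma$, each represented by a lift $\delta\in H$. The third is over the conjugacy classes of $G$ related to $\delta$.

Concretely, transfer a pseudo-coefficient of $\pi$ to a cuspidal function on $H$ whose orbital integrals are constant on stable classes. That function is a pseudo-coefficient of $\tau^*\pi$. Adjointness is then the Weyl integration formula.

(b) One has $P^{\rm st}i_M^G(\sigma\omega)=i_M^G((P^{\rm st}\sigma)\omega)$. The space $R(H,\lambda)^{\rm st}$ is spanned by the $i_L^H(\sigma\omega)$, where $L$ is a Levi subgroup of $H$, $\sigma\in R_{\rm ell}(L,\lambda)^{\rm st}$, and $\omega$ is a positive character of $L/C$.

If $L/C$ is not relevant for $G$, then $\tau$ kills these elements. Otherwise $L/C$ is an elliptic endoscopic group of a Levi subgroup $M\subset G$, with the restricted auxiliary data. Then $\omega$ may be viewed as a character of $M$, and
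$$\tau\,i_L^H(\sigma\omega)=i_M^G((\tau_M\sigma)\omega),$$
where $\tau_M$ is the transfer for $M$.

## 3. Three lemmas

Let $\mathcal S$ be the complex span of the sequences $(c^n)_{n\ge0}$ with $c>0$. It is closed under products. By Vandermonde's determinant,
$$\text{two sequences in $\mathcal S$ that agree for large $n$ agree for all $n\ge0$.}\tag{3}$$

### Scaling an element

We use a canonical form of the topological Jordan decomposition (see [Sp]), based on a device of Howe [Ho]. Put
$$\Lambda=\{z\in\bar F^\times: z^m\in\varpi^{\mathbb Z}\text{ for some }m\ge1\text{ prime to }p\}.$$

Let $T\subset G\subset GL_N$ be an $F$-torus. The Galois group acts on $X^*(T)$ by permuting the at most $N$ weights, and $N<p$. So $T$ splits over a Galois extension $E$ of degree prime to $p$.

The index of $\varpi^{\mathbb Z}(1+\mathfrak p_E)$ in $E^\times$ is prime to $p$, and $1+\mathfrak p_E$ is pro-$p$. Hence $E^\times=(\Lambda\cap E^\times)\times(1+\mathfrak p_E)$, compatibly with the Galois action. Apply $\operatorname{Hom}(X^*(T),-)$ and take invariants. We find that each $\gamma\in T$ is uniquely
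$$\gamma=\epsilon\exp X,\qquad \epsilon\in T\text{ with all eigenvalues in }\Lambda,\quad X\in\mathfrak t_{\rm tn}.$$
Define
$$\gamma^{[n]}=\epsilon\exp(p^{2n}X)\qquad(n\ge0).$$

**Lemma 1.**

* (a) *The operation $\gamma\mapsto\gamma^{[n]}$ commutes with $F$-homomorphisms between tori of groups satisfying Hyp.*
* (b) *$Z_G(\gamma^{[n]})=Z_G(\epsilon)\cap Z_G(X)$ for all $n\ge0$.*
* (c) *Let $\gamma\in G_{\rm ell}$, with torus $T$. Then $\epsilon$ has finite order prime to $p$ modulo the centre. For each root $\alpha$ of $T$,*
$$\frac{\alpha(\gamma^{[n]})-1}{\alpha(\gamma)-1}\in\begin{cases}p^{2n}(1+\mathfrak p)&\text{if }\alpha(\epsilon)=1,\\ 1+\mathfrak p&\text{otherwise.}\end{cases}$$
*In particular, $|D(\gamma^{[n]})|$ is a geometric progression.*

*Proof.* Part (a) is clear from the construction.

For (b), an eigenvalue $c\,e^{p^{2n}z}$ of $\gamma^{[n]}$ determines the eigenvalues $c$ of $\epsilon$ and $z$ of $X$. So the eigenspaces of $\gamma^{[n]}$ are the joint eigenspaces of $\epsilon$ and $X$.

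For (c), compactness of $T/A$ gives $|\alpha(\epsilon)|=1$. Since $\alpha(\epsilon)\in\Lambda$, it is a root of unity of order prime to $p$. Thus $\alpha(\epsilon)-1$ is zero or a unit. Now use $\alpha(\gamma^{[n]})=\alpha(\epsilon)e^{p^{2n}d\alpha(X)}$ and (1). ∎

### Orbital integrals

Let $J$ satisfy Hyp. Let $\mathcal E(\mathfrak j)$ be the span of the characteristic functions of the cosets $X+\mathfrak j_{x,0+}$, for $x\in\mathcal B(J)$ and $X\in\mathfrak j_{x,0}\cap\mathfrak j_{\rm tn}$. These cosets lie in $\mathfrak j_{\rm tn}$.

**Lemma 2.** *Let $X$ range over the regular semisimple elements of $\mathfrak j_{\rm tn}$.*

* (a) *If $\phi\in\mathcal E(\mathfrak j)$, each sequence $O(p^{2n}X,\phi)$ lies in $\mathcal S$.*
* (b) *For every $f\in C_c^\infty(\mathfrak j)$ there is $\phi\in\mathcal E(\mathfrak j)$ with $O(p^{2n}X,f)=O(p^{2n}X,\phi)$ for all $X$ and all large $n$.*

*Proof.* Put $f_n(Y)=f(p^{2n}Y)$. Then $f_n\in\mathcal D$ for large $n$, and for all $n\ge0$ if $f\in\mathcal E(\mathfrak j)$. By (F3a), $O(X,\cdot)=\sum c_{\mathcal O}(X)\mu_{\mathcal O}$ on $\mathcal D$. So whenever $f_n\in\mathcal D$,
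$$O(p^{2n}X,f)=O(X,f_n)=\sum_{\mathcal O}c_{\mathcal O}(X)\,|p|^{-n\dim\mathcal O}\mu_{\mathcal O}(f).$$
This proves (a). It also reduces (b) to finding $\phi\in\mathcal E(\mathfrak j)$ with $\mu_{\mathcal O}(\phi)=\mu_{\mathcal O}(f)$ for all $\mathcal O$.

By linear algebra, it suffices to show that any combination $\mu$ of the $\mu_{\mathcal O}$ that kills $\mathcal E(\mathfrak j)$ also kills $f$. Such a $\mu$ kills every coset in $\mathfrak j_{x,0}/\mathfrak j_{x,0+}$, because the cosets outside $\mathfrak j_{\rm tn}$ contain no nilpotent element. By (F3b), $\mu(f_n)=0$ for large $n$. The sequence $\mu(f_n)$ lies in $\mathcal S$, so $\mu(f)=0$ by (3). ∎

### Averaging

The next lemma is a measure-theoretic form of a standard conjugation lemma; compare [W, 4.7] and [HK, §2].

**Lemma 3.** *Let $\epsilon,u\in G$ commute. Suppose that $\epsilon$ has finite order prime to $p$ modulo the centre, and that $u$ is topologically unipotent. Let $K$ be an open pro-$p$ subgroup normalized by both, and let $K^\epsilon$ be the centralizer of $\epsilon$ in $K$. Then, for every locally integrable class function $\Theta$ on $G$,*
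$$\int_K\Theta(\epsilon uk)\,dk=\int_{K^\epsilon}\Theta(\epsilon uh)\,dh.$$
*Both measures have mass $1$, and both integrals converge absolutely.*

*Proof.* It suffices to show that the map
$$K\times K^\epsilon\to\epsilon uK,\qquad(k,h)\mapsto k\,\epsilon uh\,k^{-1},$$
carries the uniform measure to the uniform measure.

Let $\theta$ be conjugation by $\epsilon$ on the pro-$p$ group $Q=\langle u\rangle K$. We may replace $\epsilon$ by $\theta$ and work in the profinite group $Q\rtimes\langle\theta\rangle$. It is enough to check the claim modulo each open normal subgroup contained in $K$. Since the action is coprime, $K^\theta$ maps onto the $\theta$-fixed points of the quotient of $K$. So we may assume that $Q$ is a finite $p$-group.

Let $g\in\theta uK$, and let $g'$ be its prime-to-$p$ part. Reducing modulo $K$ shows that $g'\in\theta K$. By the Schur–Zassenhaus theorem, $g'$ is $K$-conjugate to $\theta$.

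Given $k\in K$, the equation $g=k\theta uhk^{-1}$ has a solution $h\in K^\theta$ if and only if $k\theta k^{-1}=g'$, and $h$ is then unique. So every fibre has exactly $|K^\theta|$ elements. ∎

## 4. A criterion for depth zero

**Proposition.** *Let $\pi\in R_{\rm ell}(G)$.*

* (a) *If $\pi$ has depth zero, the sequence $\Theta_\pi(\gamma^{[n]})$ lies in $\mathcal S$ for every $\gamma\in G_{\rm ell}$.*
* (b) *If this sequence lies in $\mathcal S$ for a dense set of regular $\gamma$ in each elliptic maximal torus, then $\pi$ has depth zero.*

*Proof.* Fix an element of $G_{\rm ell}$, with decomposition $\epsilon\exp X_0$ as in §3, and put $J=Z_G(\epsilon)^\circ$. The group $J$ contains an elliptic torus of $G$, so its maximal split central torus is $A$, and (F2) applies.

Let $X\in\mathfrak j_{\rm tn}$ be regular semisimple. By Lemma 1(b), $\epsilon\exp X$ is regular in $G$, and it is elliptic exactly when $X$ is elliptic in $\mathfrak j$. Moreover $(\epsilon\exp X)^{[n]}=\epsilon\exp(p^{2n}X)$.

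**(a)** By linearity, it suffices to prove the assertion for an arbitrary irreducible $\pi$ of depth zero.

Suppose that $\epsilon\exp X$ stabilizes a facet. Then so does $\exp(mX)$, where $m$ is prime to $p$ and $\epsilon^m$ is central. Since $\exp X$ is a limit of powers of $\exp(mX)$, both $\exp X$ and $\epsilon$ stabilize the facet. So only $\epsilon$-stable facets contribute to (F4).

For an $\epsilon$-stable facet $\mathcal F$, put $\phi_{\mathcal F}(X)=t_{\mathcal F}(\epsilon\exp X)$ on $\mathfrak j_{\rm tn}$, and extend by zero. The barycentre $x$ of $\mathcal F$ lies in $\mathcal B(J)$. By (F1) and (F2), $\phi_{\mathcal F}$ is supported in $\mathfrak j_{x,0}\cap\mathfrak j_{\rm tn}$ and is invariant under translation by $\mathfrak j_{x,0+}$. Thus $\phi_{\mathcal F}\in\mathcal E(\mathfrak j)$.

The group $J$ acts cocompactly on $\mathcal B(J)$, so it has finitely many orbits of $\epsilon$-stable facets. Let $\mathcal F_i$ be representatives, with stabilizers $J_i$. Summing (F4) one orbit at a time gives, for all elliptic regular $X\in\mathfrak j_{\rm tn}$,
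$$\Theta_\pi(\epsilon\exp X)=\sum_i\sum_{j\in J/J_i}\phi_{\mathcal F_i}(j^{-1}Xj)=O\Big(X,\ \sum_i\operatorname{vol}(J_i/A)^{-1}\phi_{\mathcal F_i}\Big).$$
Now apply Lemma 2(a).

**(b)** By (a), the element $\pi-P^0\pi\in R_{\rm ell}(G)$ satisfies the same hypothesis as $\pi$. So we may assume $P^0\pi=0$, and must prove $\pi=0$.

Let $f$ be a pseudo-coefficient of $\pi$. For regular $X\in\mathfrak j_{\rm tn}$ put
$$\psi(X)=O(\epsilon\exp X,f)=\begin{cases}\overline{\Theta_\pi(\epsilon\exp X)}&\text{if $X$ is elliptic,}\\0&\text{otherwise.}\end{cases}$$
By descent and Lemma 2(b), there is $\phi\in\mathcal E(\mathfrak j)$ such that, for each $X$,
$$\psi(p^{2n}X)=O(p^{2n}X,\phi)\qquad\text{for large }n.$$
The right side lies in $\mathcal S$ by Lemma 2(a). The left side is zero if $X$ is not elliptic. By hypothesis, it lies in $\mathcal S$ for a dense set of $X$ in each elliptic $\mathfrak t_{\rm tn}$. By (3) and local constancy,
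$$\psi(X)=O(X,\phi)\qquad\text{for all regular }X\in\mathfrak j_{\rm tn}.\tag{4}$$

Now take $x\in\mathcal B(J)$ and $Y\in\mathfrak j_{x,0}\cap\mathfrak j_{\rm tn}$. By (F1), (F2) and Lemma 3, the mean of $\Theta_\pi(\epsilon\exp X)$ over $X\in Y+\mathfrak j_{x,0+}$ equals the mean of $\Theta_\pi$ over $\epsilon\exp(Y)G_{x,0+}$. The latter is the trace of $\epsilon\exp Y$ on the $G_{x,0+}$-invariants of $\pi$. It vanishes, because every constituent of $\pi$ has positive depth.

So $\Theta_\pi(\epsilon\exp X)$ integrates to zero against every element of $\mathcal E(\mathfrak j)$. Apply this to $\phi$. The Weyl integration formula on $\mathfrak j$ and (4) give
$$0=\int_{\mathfrak j_{\rm tn}}\Theta_\pi(\epsilon\exp X)\,\phi(X)\,dX=\sum_Tc_T\int_{\mathfrak t_{\rm tn}}|D^{\mathfrak j}(X)|\,|\psi(X)|^2\,dX.$$
Here $T$ runs over the classes of maximal tori of $J$, and $c_T>0$. Therefore $\psi=0$, and in particular $\Theta_\pi(\epsilon\exp X_0)=0$.

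The element $\epsilon\exp X_0\in G_{\rm ell}$ was arbitrary. Hence $\langle\pi,\pi\rangle=0$, and $\pi=0$. ∎

## 5. The transfer factor

**Lemma 4.** *Assume also $\mathrm{Hyp}(H)$. If $\gamma\in G_{\rm ell}$ is strongly regular and related to $\delta\in H$, then $\Delta(\delta^{[n]},\gamma^{[n]})=\Delta(\delta,\gamma)$.*

*Proof.* Let $T_H$ and $T$ be the centralizers of $\delta$ and $\gamma$. Let $\eta:T_H\to T$ be the admissible homomorphism with $\eta(\delta)=\gamma$. By Lemma 1, $\eta(\delta^{[n]})=\gamma^{[n]}$, and this element is strongly regular.

Since $p$ is odd, we can choose $\chi$-data for the roots of $T$ that are tamely ramified, and trivial for asymmetric roots. The terms $\Delta_I$ and $\Delta_{III_1}$ depend only on the tori and on $\eta$. So the definition of $\Delta$ ([LS, §3]; [KS, §4] with auxiliary data) has the form
$$\Delta(t,\eta(t))=c\,\rho(t)\prod_\alpha\chi_\alpha\!\left(\frac{\alpha(\eta(t))-1}{a_\alpha}\right).$$
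Here $c$ and the $a_\alpha$ are independent of $t$, and $\rho$ is a character of $T_H$. The product is over the Galois orbits of roots of $G$ that do not come from $G'$.

Each $\chi_\alpha$ is trivial on principal units, and has order at most $2$ on $F^\times$. By Lemma 1(c), the product takes the same value at $\delta$ and at $\delta^{[n]}$. It remains to show that $\rho$ is trivial on topologically unipotent elements.

The $\chi$-data define $L$-embeddings $\xi_T:{}^LT\to\mathcal G'\subset{}^LG$ and $\xi_{T_H}:{}^LT_H\to{}^LH$. Up to inversion, the Langlands parameter of $\rho$ is the cocycle $b$ on $W_F$ defined by
$$\hat\xi(\xi_T(w))=b(w)\,\xi_{T_H}(w).$$

Let $w\in I_F^+$. It acts trivially on all the root data involved. In the formulas of [LS, §§2.5–2.6] for the two embeddings, the Weyl group term and the sign terms are therefore trivial. The remaining terms are values of the $\chi_\alpha$ at conjugates of $w$, and these equal $1$ by tameness. Thus both embeddings send $w$ to $(1,w)$. Since $\hat\xi$ is tame, $b(w)=1$.

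Let $E/F$ be a Galois extension of degree prime to $p$ that splits $T_H$. The character $\rho\circ N_{E/F}$ of $T_H(E)$ has parameter $b|_{W_E}$, so it is tamely ramified by class field theory. Hence $\rho(u)^{[E:F]}=1$ for every topologically unipotent $u\in T_H$. These $u$ form a pro-$p$ group, so $\rho(u)=1$. ∎

## 6. Proof of the theorem

**Step 1. On the elliptic spaces, $P^{\rm st}$, $\tau$ and $\tau^*$ preserve depth zero.**

Consider any of the three formulas (2). Its terms are indexed by classes of admissible embeddings of a torus: that of $\gamma$ in the first two formulas, and that of the image of $\delta$ in $G'$ in the third. This finite index set, and the number $\nu$, depend only on the torus.

By Lemma 1(a) and (b), applying $[n]$ to the element on the left therefore applies $[n]$ to each element on the right. The transfer factors do not change, by Lemma 4. The discriminants form geometric progressions, by Lemma 1(c).

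Suppose that the virtual character on the right has depth zero. By part (a) of the Proposition, each term on the right gives a sequence in $\mathcal S$. Hence so does the character on the left. The elements for which (2) holds are dense in each elliptic torus. By part (b), the virtual character on the left has depth zero.

**Step 2. The theorem holds on the elliptic spaces.**

Recall that $P^0$ is an orthogonal projection there. Let $B$ be a linear map between $P^0$-stable subspaces of elliptic spaces, such that both $B$ and its adjoint $B^*$ preserve depth zero. If $P^0\sigma=0$ and $\pi$ has depth zero, then
$$\langle B\sigma,\pi\rangle=\langle\sigma,B^*\pi\rangle=0.$$
So $P^0B\sigma=0$. Thus $B$ respects both the image and the kernel of $P^0$, that is, $BP^0=P^0B$.

Apply this first to the self-adjoint map $P^{\rm st}$. This gives assertion 1 on $R_{\rm ell}(G)$. The same result for the quasi-split group $H$ shows that $P^0$ preserves $R_{\rm ell}(H,\lambda)^{\rm st}$. We may therefore take $B=\tau$, which gives assertion 2 on that space.

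**Step 3. The general case.**

The hypothesis Hyp and the tameness of the auxiliary data pass to Levi subgroups, so Step 2 applies to them. The projection $P^0$ commutes with parabolic induction and with twisting by positive characters.

By (F6b), assertion 1 now holds on each $i_M^G(\sigma\omega)$, and assertion 2 holds on each $i_L^H(\sigma\omega)$. If $L/C$ is not relevant, both $P^0\tau$ and $\tau P^0$ vanish on the latter. By (F5c) and (F6b), these elements span $R(G)$ and $R(H,\lambda)^{\rm st}$ respectively. ∎
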